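\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{prop}[theorem]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{REMARK}
\newtheorem{assumption}[theorem]{ASSUMPTION}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\pa}{\partial}
\newcommand{\mk}[2]{\langle #1,#2\rangle}

\begin{document}

\title{High-Momenta Inverse Scattering for the Wave and Klein-Gordon Equations with Short-Range Time-Dependent Potentials}
\author{Claude}
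\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the scattering of a spin-0 particle of mass $m\geq0$ by time-dependent electromagnetic and scalar potentials in $\R^{1+n}$, $n\geq2$. The high-momenta limit of the scattering operator gives the integrals of the potentials along light rays, and these integrals miss all timelike frequencies. We prove that for $m=0$ the scattering operator nevertheless determines the potentials, up to gauge. The potentials are smooth and of short range in space-time. They may be large and complex, and neither compact support nor exponential decay is required. For every $m>0$ the same statement is false: we construct non-zero complex Schwartz potentials whose scattering operator is the identity. We also prove that a non-zero real Schwartz scalar potential, or electromagnetic field, acting alone, cannot be transparent.
\end{abstract}

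\section{Introduction}

We consider a relativistic spin-0 particle of mass $m\geq 0$ in $\R^{1+n}$, $n\geq2$. It moves under an electromagnetic potential $A$ and a scalar potential $V$ that depend on the space-time point $z=(t,x)$. They decay like $|z|^{-1-\varepsilon}$ and $|z|^{-2-\varepsilon}$, respectively, that is, slightly faster than the scale-invariant rates. We ask whether the scattering operator determines $dA$ and $V$.

For static fields, Ballesteros and Weder \cite{bw} show that at high momenta the Klein-Gordon scattering operator becomes multiplication by the exponential of a line integral of the potentials. They recover the fields by inverting a Radon transform. We start from the same idea, but time dependence brings an obstruction. The lines are now light rays, and the light-ray transform vanishes on every Schwartz function whose Fourier transform is supported in the timelike cone. Earlier work avoids this kernel by hypotheses that make the Fourier transform analytic. Stefanov \cite{st} proves uniqueness for the wave equation with a scalar potential that is compactly supported in $x$; his potentials need not decay in $t$. Ramm and Sj\"ostrand \cite{rs} and Salazar \cite{sa} treat boundary data on a cylinder. For the Dirac equation, Ito \cite{ito} recovers the Fourier transform of the field at spacelike frequencies, and the whole field under an exponential decay condition. To our knowledge, uniqueness for general short-range potentials has remained open, even in the Schwartz class.

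We find that the answer depends on the mass. Our results are Theorems \ref{high}, \ref{unique}, \ref{transparent} and \ref{real}. Theorem \ref{high} is the high-momenta formula, with an error bound. Theorem \ref{unique}, the main result, gives uniqueness for $m=0$. Its proof does not invert the light-ray transform. We use causality to show that two fields with the same scattering operator differ by a Schwartz function, and that this function vanishes in a remote past cone and in a remote future cone. The high-momenta limit places the difference in the kernel of the light-ray transform, and these properties together force it to be zero. Theorem \ref{transparent} shows that Theorem \ref{unique} fails for every $m>0$. The counterexamples are complex. In Theorem \ref{real} we use further terms of the high-momenta expansion, which have a sign, to show that real potentials cannot give such examples. We do not settle whether two different non-zero real potentials can have the same scattering operator when $m>0$.

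The time-dependent approach to inverse scattering is due to Enss and Weder \cite{ew}. More recent work on time-dependent coefficients concerns boundary data on curved cylinders \cite{afo}, backscattering by small potentials supported in a cylinder \cite{nos}, the Schr\"odinger equation \cite{jia}, and nonlinear waves \cite{hsuz}. We borrow several ideas. Our splitting of waves along a light cone is a variant of that of Lax and Phillips \cite{lp}, and we use it in the spirit of the Marchenko equations of Newton \cite{ne} and Nizhnik \cite{ni}. Solutions adapted to the light cone of a point are also central in \cite{afo}. Recovering a potential order by order at infinity goes back, by other means, to \cite{js}. Lemma \ref{axis} is a relative of the timelike tube theorem \cite{bo}. Our transparent potentials combine one-sided spectrum, as in \cite{ga}, with an iteration like that of Martin and Targonski \cite{mt}. Transparent static potentials at a fixed energy in the plane are constructed in \cite{gn}. The last step in the proof of Theorem \ref{real} integrates a Riccati equation, as in Hopf's argument \cite{ho}.

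Section \ref{model} describes the model and states the theorems. Section \ref{proofs} contains the proofs. The wave operators are constructed in Section \ref{wave}, and the high-momenta limit is computed in Section \ref{limit}. Sections \ref{zero} and \ref{positive} treat zero and positive mass. Three technical lemmas are postponed to Section \ref{tec}.

\section{Description of the Model and Main Results}\label{model}

\subsection{Description of the Model}

\subsubsection{The Potentials}

We write $z=(t,x)\in\R^{1+n}$, $n\geq2$, and $\mk{z}{z'}=tt'-x\cdot x'$. Indices are raised with this form, and $|z|$ is the Euclidean norm. For $\rho>0$ we denote by $\cO^\rho$ the space of smooth complex functions on $\R^{1+n}$ such that
\[
|\pa^\alpha f(z)|\leq C_\alpha(1+|z|)^{-\rho-|\alpha|}\quad\text{for all }\alpha .
\]
The intersection of these spaces is the Schwartz space $\cS$. We use the same notation for differential forms, component by component.

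\begin{assumption}\label{ass}
For some $\varepsilon\in(0,1)$, the one-form $A=A_\mu dz^\mu$ belongs to $\cO^{1+\varepsilon}$ and the function $V$ belongs to $\cO^{2+\varepsilon}$.
\end{assumption}

This assumption is in force throughout the paper.

\subsubsection{The Free Equation}

Let $\Box=\pa_t^2-\Delta$, $P_0=\Box+m^2$ and $B_0=(-\Delta+m^2)^{1/2}$. We measure the Cauchy data $u[t]=(u(t),\pa_tu(t))$ by
\[
\|u[t]\|^2=\|B_0^{1/2}u(t)\|_{L^2}^2+\|B_0^{-1/2}\pa_tu(t)\|_{L^2}^2 .
\]
Let $\cY$ be the Banach space of functions $u$ for which $t\mapsto u[t]$ is bounded and continuous in this norm. The free solutions in $\cY$, those with $P_0\phi=0$, form a Hilbert space $\cH$. Its norm $\|\phi\|=\|\phi[t]\|$ does not depend on $t$. The free solutions whose Cauchy data have Fourier transforms in $C_0^\infty(\R^n\setminus\{0\})$ form a dense subspace $\cH_0$.

\paragraph{High-Momentum States.}
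For $\omega\in\Sp$ we always write $\theta=(1,\omega)$. For $b\in C_0^\infty(\R^n)$ and real $v$ with $|v|\geq1$ we set
\[
w_{v,b}(z)=|v|^{-1/2}e^{-iv\mk{\theta}{z}}\,b(x-t\omega).
\]
We denote by $\phi_{v,b}\in\cH$ the free solution with the Cauchy data of $w_{v,b}$ at $t=0$. Then $\|\phi_{v,b}\|\to\sqrt2\,\|b\|_{L^2}$ as $|v|\to\infty$.

\subsubsection{The Interacting Equation}

The interacting equation is $Pu=0$, where
\[
P=P(A,V)=(\pa^\mu-iA^\mu)(\pa_\mu-iA_\mu)+m^2+V=P_0+Q,
\]
\[
Q=-2iA^\mu\pa_\mu-i(\pa^\mu A_\mu)-A^\mu A_\mu+V .
\]
The transposed operator is $P^t=P(-A,V)=P_0+Q^t$.

\subsubsection{Wave and Scattering Operators}

For $\phi\in\cH$ we let $W_\pm\phi$ be the solution $u\in\cY$ of $Pu=0$ such that $\|(u-\phi)[t]\|\to0$ as $t\to\pm\infty$. By Lemma \ref{waveop}, $W_\pm$ are isomorphisms from $\cH$ onto the space of solutions in $\cY$. The scattering operator is
\[
S(A,V)=W_+^{-1}W_-:\cH\to\cH .
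\]

\subsection{Main Results}

\subsubsection{Notation}

The light-ray transform of a function $f$ is
\[
\cX f(y,\omega)=\int_\R f(t,y+t\omega)\,dt .
\]
For a one-form we put $\cX A=\cX(A(\theta))$, where $A(\theta)=A_\mu\theta^\mu$.

\subsubsection{High-Momenta Limit of the Scattering Operator}

The following formula is the time-dependent counterpart of the one in \cite{bw}; compare also \cite{ito}. We prove it in Section \ref{limit}.

\begin{theorem}\label{high}
Let $m\geq0$, $\omega\in\Sp$ and $b\in C_0^\infty(\R^n)$, and put $b_+=e^{i\cX A(\cdot,\omega)}b$. Then
\[
\|S(A,V)\phi_{v,b}-\phi_{v,b_+}\|\leq C|v|^{-\varepsilon/(1+\varepsilon)},\qquad |v|\geq1 .
\]
\end{theorem}

\subsubsection{Inverse Scattering at Zero Mass}

Our main result is proved in Section \ref{zero}.

\begin{theorem}\label{unique}
Let $m=0$, and let $(A_1,V_1)$ and $(A_2,V_2)$ satisfy Assumption \ref{ass}. Then $S(A_1,V_1)=S(A_2,V_2)$ if and only if
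\[
V_2=V_1\quad\text{and}\quad A_2=A_1+d\lambda\quad\text{for some }\lambda\in\cO^\varepsilon .
\]
\end{theorem}

\subsubsection{Transparent Potentials at Positive Mass}

The next two theorems are proved in Section \ref{positive}.

\begin{theorem}\label{transparent}
For every $m>0$ there are non-zero complex potentials $V\in\cS$ such that $S(0,V)=I$.
\end{theorem}

\begin{theorem}\label{real}
Let $m>0$ and let $A,V\in\cS$ be real. Suppose that $dA=0$ or that $\int V\,dz\geq0$. If $S(A,V)=I$, then $dA=0$ and $V=0$.
\end{theorem}

\begin{remark}
The Born approximation explains the role of the mass. It samples the Fourier transform of $V$ at the differences $q$ of two points of the mass shell. For $m=0$ every $q$ occurs, whereas for $m>0$ the region $0<\mk qq<4m^2$ is missed. The potentials of Theorem \ref{transparent} are generated from an arbitrary small function in $C_0^\infty((m,2m))$, placed in that region.
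\end{remark}

\section{The Proofs}\label{proofs}

\subsection{General Notation}

Integrals without a domain are over $\R^{1+n}$, and $\hat f(q)=\int e^{i\mk qz}f(z)\,dz$. We denote by $\cT$ the space of $f\in\cS$ with $\hat f(q)=0$ whenever $\mk qq<0$. We put $D=\theta^\mu\pa_\mu$. When two pairs of potentials are present, an index $j=1,2$ marks the associated operators.

The open future and past cones with vertex $p$ are $I^+(p)$ and $I^-(p)$. We fix $\chi\in C_0^\infty(\{|z|<1/2\})$, equal to one for $|z|\leq1/4$, and set $\chi_r(z)=\chi(z/r)$. The support of $\chi_r$ lies in $I^+((-r,0))\cap I^-((r,0))$.

An operator $c^\mu\pa_\mu+c$ has \emph{decay} $\kappa>0$ if $c^\mu\in\cO^\kappa$ and $c\in\cO^{\kappa+1}$. Thus $Q$ has decay $1+\varepsilon$. With $K(t)=B_0^{-1}\sin(tB_0)$ we define
\[
G_\pm g(t)=\int_{\pm\infty}^tK(t-t')g(t')\,dt',\qquad E=G_--G_+ .
\]
By finite speed of propagation, if $g$ vanishes on $I^\pm(p)$, then so does $G_\pm g$.

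\subsection{The Wave and Scattering Operators}\label{wave}

\subsubsection{Existence and Basic Properties}

\begin{lemma}\label{waveop}
The operators $I+G_\pm Q$ are invertible on $\cY$. Their inverses, which we also call $W_\pm$, restrict to the wave operators, and they map $\cH$ onto the solutions of $Pu=0$ in $\cY$. Moreover:
\begin{enumerate}
\item $S=I-EQW_-$ and $S^{-1}=I+EQW_+$. For $\phi\in\cH$ and $T\geq1$,
\[
\|(W_\pm\phi-\phi)[\pm T]\|\leq CT^{-\varepsilon}\|\phi\|.
\]
\item If $\phi$ vanishes on $I^\pm(p)$, then so does $W_\pm\phi$.
\item The conjugate of $W_\pm$ by the translation $x\mapsto x+y$ is smooth in $y$ in the operator norm. In particular, $[\pa_{x_j},W_\pm]$ is bounded.
\item $S(A+d\lambda,V)=S(A,V)$ for $\lambda\in\cO^\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{product},
\[
\|(G_-Qu)[t]\|\leq C\int_{-\infty}^t(1+|t'|)^{-1-\varepsilon}\|u[t']\|\,dt',
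\]
and likewise for $G_+$. Hence $\|(G_\pm Q)^j\|\leq C^j/j!$, and the inverse is $\sum_{j\geq0}(-G_\pm Q)^j$. A function $u\in\cY$ solves $Pu=0$ exactly when $u+G_\pm Qu$ is a free solution. That free solution is asymptotic to $u$ at $\pm\infty$. This gives the first assertions and (1).

Property (2) holds for each term of the series. Property (3) holds because translates of a function in $\cO^\rho$ depend smoothly on $y$ in $\cO^\rho$. For (4), if $P(A,V)u=0$, then $P(A+d\lambda,V)(e^{i\lambda}u)=0$. The operators $u\mapsto\pa_\mu((e^{i\lambda}-1)u)$ have decay $\varepsilon$. So $\|((e^{i\lambda}-1)u)[t]\|\to0$ as $|t|\to\infty$, by Lemma \ref{product} if $m=0$, and directly if $m>0$.
\end{proof}

In the same way, Duhamel's formula and Gronwall's inequality give
\begin{equation}\label{energy}
\|u[t]\|\leq C\|u[t_0]\|+C\Big|\int_{t_0}^t\|B_0^{-1/2}Pu(t')\|_{L^2}\,dt'\Big|,
\end{equation}
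with $C$ independent of $t$ and $t_0$.

\begin{lemma}\label{identity}
Suppose that $S_1=S_2$. If $u,u'\in\cY$, $P_2u=0$ and $P_1^tu'=0$, then
\[
\int u'\,(Q_2-Q_1)u=0 .
\]
\end{lemma}

\begin{proof}
Write $u=W_{2,-}\phi$ and put $w=u-W_{1,-}\phi$. Then $P_1w=-(Q_2-Q_1)u$. Since $S_1\phi=S_2\phi$, we have $\|w[t]\|\to0$ at both ends of the time axis. Green's formula, which extends to this regularity by mollification, gives
\[
\int_{|t|\leq T}u'P_1w=\Big[\int_{\R^n}\big(u'\pa_tw-w\,\pa_tu'-2i(A_1)_0\,u'w\big)dx\Big]_{t=-T}^{t=T}.
\]
The boundary terms are at most $C\|u'[\pm T]\|\,\|w[\pm T]\|$, so they tend to zero.
\end{proof}

\subsubsection{Slowly Growing Solutions at Zero Mass}

Let $m=0$. We need a second space, which contains the constants and in which point values make sense. Put $\delta=\varepsilon/2$ and $s=n/2+\delta$, and let $\pa u$ be the space-time gradient. Define
\[
\nu_u(t)=\|\pa u(t)\|_{\dot H^{s-1}(\R^n)}+(1+|t|)^{-\delta}|u(t,0)| .
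\]
Let $\cZ$ be the Banach space of continuous $u$ with $\pa u\in C(\R;\dot H^{s-1})$ and $\|u\|_\cZ=\sup_t\nu_u(t)<\infty$. By the Sobolev embedding into H\"older functions, convergence in $\cZ$ is locally uniform.

Let $\cF$ be the space of free solutions in $\cZ$. For $\phi\in\cF$ the seminorm $|\phi|_*=\|\pa\phi(t)\|_{\dot H^{s-1}}$ is independent of $t$, and it makes $\cF/\C$ a Hilbert space. By Lemma \ref{split}, $\|\phi\|_\cZ$ is equivalent to $|\phi|_*+|\phi(0)|$, and $\cH_0$ is dense in $\cF$.

\begin{lemma}\label{growing}
The series for $W_\pm$ converge in the operator norm of $\cZ$. The formulas for $S$ and $S^{-1}$ in Lemma \ref{waveop} define mutually inverse bounded operators on $\cF$, with $W_-=W_+S$. Properties (2) and (3) of that lemma hold in $\cZ$. Moreover:
\begin{enumerate}
\item If $S_1=S_2$ on $\cH$, then $S_1=S_2$ on $\cF$.
\item Every solution of $Pu=0$ with Cauchy data in $C_0^\infty$ at some time belongs to $W_-\cF$.
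\item The function $h=W_-1$ is smooth, and $h\to1$ as $t\to-\infty$, uniformly in $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The multiplier of $K(t)$ is bounded by $\min(|t|,|\xi|^{-1})$. The Cauchy-Schwarz inequality therefore gives
\begin{equation}\label{sup}
\|K(t)g\|_{L^\infty}\leq C|t|^\delta\|g\|_{\dot H^{s-1}} .
\end{equation}
Together with Lemma \ref{product} this yields
\[
\nu_{G_-Qu}(t)\leq C\int_{-\infty}^t(1+|t'|)^{\delta-1-\varepsilon}\nu_u(t')\,dt' .
\]
The kernel is integrable, so the proof of Lemma \ref{waveop} applies. Assertion (1) follows from the density of $\cH_0$. The same iteration, started at a finite time, shows that the solution in (2) lies in $\cZ$. It equals $W_-(u+G_-Qu)$.

Smooth dependence on translations shows that $\pa_x^\alpha h\in\cZ$ for all $\alpha$, and the equation then gives smoothness in $t$. Finally, $h-1=-G_-Qh$ and \eqref{sup} give $|h-1|\leq C|t|^{\delta-\varepsilon}$ for $t\leq-1$.
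\end{proof}

\subsection{High-Momenta Limit of the Scattering Operator}\label{limit}

\subsubsection{Proof of Theorem \ref{high}}

Define
\[
a(z)=\exp\Big(i\int_{-\infty}^0A_\mu(z+r\theta)\,\theta^\mu\,dr\Big).
\]
This function is bounded with all its derivatives, and $(D-iA(\theta))a=0$. The function $a-1$ is $O(|t|^{-\varepsilon})$ as $t\to-\infty$, and $a-e^{i\cX A(x-t\omega,\omega)}$ is $O(t^{-\varepsilon})$ as $t\to+\infty$. Both estimates are uniform in $x$ and hold for all derivatives.

If $c$ is supported in a ball of fixed radius in $\R^n$, then
\begin{equation}\label{osc}
\|B_0^{\pm1/2}(e^{iv\omega\cdot x}c)\|_{L^2}\leq C|v|^{\pm1/2}\|c\|_{C^n}.
\end{equation}
To see this, split the Fourier integral at $|\xi|=|v|/2$, and recall that $|\xi|^{-1}$ is locally integrable. In particular, $aw_{v,b}$ is bounded in $\cY$, uniformly in $v$. The transport equation gives
\[
P(aw_{v,b})=|v|^{-1/2}e^{-iv\mk\theta z}\,P\big(a\,b(x-t\omega)\big).
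\]
Hence $\|B_0^{-1/2}P(aw_{v,b})(t)\|_{L^2}\leq C/|v|$ for all $t$. The same computation without potentials, and \eqref{energy}, give $\|(\phi_{v,b}-w_{v,b})[t]\|\leq C|t|/|v|$.

By Lemma \ref{waveop}(1), the Cauchy data of $W_-\phi_{v,b}$ and $aw_{v,b}$ at $t=-T$ differ by $O(T^{-\varepsilon}+T/|v|)$. Then \eqref{energy} implies
\begin{equation}\label{wkb}
\sup_{|t|\leq T}\|(W_-\phi_{v,b}-aw_{v,b})[t]\|\leq C\big(T^{-\varepsilon}+T/|v|\big).
\end{equation}
At $t=T$ we may replace $W_-\phi_{v,b}$ by $S\phi_{v,b}$, and $aw_{v,b}$ by $\phi_{v,b_+}$, with errors of the same size. We finish by taking $T=|v|^{1/(1+\varepsilon)}$. \qed

\subsubsection{Recovery of the Spacelike Frequencies}

\begin{corollary}\label{rays}
Let $m\geq0$ and $S_1=S_2$.
\begin{enumerate}
\item $\cX(A_2-A_1)=0$. If $A_2-A_1\in\cS$, then $d(A_2-A_1)\in\cT$.
\item If $A_1=A_2$ and $V_2-V_1\in\cS$, then $V_2-V_1\in\cT$.
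\end{enumerate}
\end{corollary}

\begin{proof}
(1) Put $\tilde A=A_2-A_1$. By Theorem \ref{high}, $\cX\tilde A$ takes values in $2\pi\mathbb Z$. It is continuous and tends to zero as $y\to\infty$ in $\omega^\perp$, so it vanishes.

For $f\in\cS$, the Fourier transform of $\cX f(\cdot,\omega)$ is the restriction of $\hat f$ to the hyperplane $\mk\theta q=0$. If $q$ is spacelike, its Minkowski orthogonal complement is a Lorentzian space of dimension $n\geq2$. That space is spanned by the vectors $\theta$ it contains. So the Fourier transform of $\tilde A$ at $q$ is a multiple of $\mk q\cdot$, and that of $d\tilde A$ vanishes at $q$.

(2) Put $U=V_2-V_1$, and let $u=W_{2,-}\phi_{v,b}$ with $v\geq1$. Let $u'$ be the solution of $P_1^tu'=0$ with incoming data $\phi_{-v,b'}$. By \eqref{wkb}, the errors
\[
r=u-aw_{v,b},\qquad r'=u'-a^{-1}w_{-v,b'}
\]
have Cauchy data that tend to zero at each fixed time as $v\to\infty$. They are also bounded in $\cY$. Lemma \ref{identity} gives
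\begin{equation}\label{three}
0=v\int Uuu'=\int U(z)\,(bb')(x-t\omega)\,dz+v\int Uu\,r'+v\int Ua^{-1}w_{-v,b'}\,r .
\end{equation}
By Lemma \ref{waveop}(3), $\tilde u=(\omega\cdot\nabla-iv)u$ is bounded in $\cY$. Since $ivu=\omega\cdot\nabla u-\tilde u$, Lemma \ref{product} yields
\[
v\,\|B_0^{-1/2}(Uu)(t)\|_{L^2}\leq C(1+|t|)^{-2}.
\]
By \eqref{osc}, the same bound holds for $Ua^{-1}w_{-v,b'}$. The last two terms of \eqref{three} therefore tend to zero, by dominated convergence. As $b$ and $b'$ are arbitrary, $\cX U=0$, and so $U\in\cT$.
\end{proof}

\subsection{Inverse Scattering at Zero Mass}\label{zero}

In this section $m=0$ and $S_1=S_2=S$. We first fix a gauge. Let $\lambda_j\in\cO^\varepsilon$ equal $\int_1^\infty (A_j)_\mu(rz)z^\mu\,dr$ for $|z|\geq1$. Replacing $A_j$ by $A_j+d\lambda_j$, we may assume that $z^\mu(A_j)_\mu=0$ for $|z|\geq1$. We put
\[
\tilde A=A_2-A_1,\qquad F=d\tilde A,\qquad U=V_2-V_1 .
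\]
In this gauge
\begin{equation}\label{radial}
\tilde A_\mu(z)=-\int_1^\infty r\,z^\nu F_{\nu\mu}(rz)\,dr,\qquad |z|\geq1 .
\end{equation}

\subsubsection{The Behavior at Infinity}

\begin{prop}\label{schwartz}
$\tilde A$ and $U$ belong to $\cS$.
\end{prop}

\begin{proof}
Suppose that $F,U\in\cO^{2+\zeta}$, which is true for $\zeta=\varepsilon$. Then $\tilde A\in\cO^{1+\zeta}$ by \eqref{radial}. We prove that $F,U\in\cO^{2+\zeta+\eta}$. Here $\eta$ denotes positive numbers, changing from line to line, that depend only on $n$, $\varepsilon$ and an upper bound for $\zeta$. The proposition then follows by iteration.

\emph{Step 1. Waves that avoid the origin.}
Put $\tilde Q=-2i\tilde A^\mu\pa_\mu-i(\pa^\mu\tilde A_\mu)+U$. Call $\phi\in\cH$ \emph{$r$-remote} if it vanishes on $I^+((-r,0))$ or on $I^-((r,0))$. We claim that for $r\geq1$ and $r$-remote $\phi,\phi'$,
\begin{equation}\label{born}
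\Big|\int\phi'\tilde Q\phi\Big|\leq Cr^{-\zeta-\varepsilon}\|\phi\|\,\|\phi'\| .
\end{equation}
Take $u=W_{2,\pm}\phi$, with the sign of the cone on which $\phi$ vanishes. Then $u$ vanishes on that cone. Hence $u-\phi=-G_\pm(1-\chi_r)Q_2u$, and Lemma \ref{product} gives $\|u-\phi\|_\cY\leq Cr^{-\varepsilon}\|\phi\|$. Construct a solution $u'$ of $P_1^tu'=0$ from $\phi'$ in the same way.

We may insert the factor $1-\chi_r$ in the identity of Lemma \ref{identity}. By Lemma \ref{product}, the bilinear form of $(1-\chi_r)\tilde Q$ on $\cY$ has norm $O(r^{-\zeta})$. Since $Q_2-Q_1-\tilde Q$ is multiplication by a function in $\cO^{2+\zeta+\varepsilon}$, its form has norm $O(r^{-\zeta-\varepsilon})$. This proves \eqref{born}.

For $R\geq1$ set $\tilde A_R(z)=R^{1+\zeta}\tilde A(Rz)$ and $U_R(z)=R^{2+\zeta}U(Rz)$, and define $F_R$ and $\tilde Q_R$ from them. Away from the origin these coefficients satisfy their decay estimates uniformly in $R$. Let $1/R\leq\beta\leq1$, and let $\phi,\phi'$ be $\beta$-remote. We apply \eqref{born} to $\phi(\cdot/R)$ and $\phi'(\cdot/R)$, and obtain
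\begin{equation}\label{bornR}
\Big|\int\phi'\tilde Q_R\phi\Big|\leq C\beta^{-\zeta-\varepsilon}R^{-\varepsilon}\|\phi\|\,\|\phi'\| .
\end{equation}
Now let $\phi,\phi'$ be bounded with all their derivatives, and have their time derivatives in $\cH$. Integrating by parts in $t$, we may replace the coefficients in \eqref{bornR} by their $n$-th time derivatives, which are integrable. We then take the parts that are symmetric and antisymmetric in $\phi,\phi'$. The result is
\begin{multline}\label{sym}
\Big|\int\pa_t^nU_R\,\phi\phi'\Big|+\Big|\int\pa_t^n\tilde A_R^\mu\,(\phi'\pa_\mu\phi-\phi\,\pa_\mu\phi')\Big|\\
\leq C\beta^{-\zeta-\varepsilon}R^{-\varepsilon}\max_{j\leq n}\|\pa_t^j\phi\|\,\max_{j\leq n}\|\pa_t^j\phi'\| .
\end{multline}

\emph{Step 2. Integrals over spacelike planes.}
Put $U^\sharp=\Box^n\pa_t^nU$, $F^\sharp=\Box^n\pa_t^nF$ and $\rho=2+\zeta+3n$, so that $U^\sharp,F^\sharp\in\cO^\rho$. Define $U_R^\sharp$ and $F_R^\sharp$ in the same way from $U_R$ and $F_R$. For $\omega\neq\omega'$, and with $\delta_0$ the Dirac measure, let
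\[
\mathcal Rf(\sigma,\sigma',\omega,\omega')=\int f(z)\,\delta_0(\mk\theta z-\sigma)\,\delta_0(\mk{\theta'}z-\sigma')\,dz .
\]
We claim that for $|\sigma|+|\sigma'|\geq1$, locally uniformly in $\omega\neq\omega'$,
\begin{equation}\label{planes}
|\mathcal RU^\sharp|+|\mathcal R(F^\sharp(\theta,\theta'))|\leq C(|\sigma|+|\sigma'|)^{n-1-\rho-\eta}.
\end{equation}
By scaling, it suffices to show that
\[
Y_R=\mk\theta{\theta'}^{-n}\,\mathcal RU_R^\sharp,\qquad Y_R'=\mk\theta{\theta'}^{-n-1}\,\mathcal R(F_R^\sharp(\theta,\theta'))
\]
are $O(R^{-\eta})$ when $|\sigma|+|\sigma'|=1$. Near such a point the planes stay away from the origin. Hence $Y_R$, $Y_R'$ and their first derivatives are bounded uniformly in $R$.

Fix such a point and a small $\beta$. Choose $g\geq0$ in $C_0^\infty(\R\times\Sp)$, with integral one, supported within distance $3\beta$ of $(\sigma,\omega)$. We can arrange that the first variable is either always larger than $\beta$ or always smaller than $-\beta$ on the support, and that derivatives of order $l$ are $O(\beta^{-n-l})$. Then
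\[
\phi(z)=\int_{\Sp}(\pa_\sigma^ng)(\mk\theta z,\omega)\,d\omega
\]
is a $\beta$-remote free solution. Plancherel's theorem in polar coordinates gives $\|\pa_t^j\phi\|=C\,\big\||\pa_\sigma|^{j+1+n/2}g\big\|_{L^2}$. Choose $g'$ and $\phi'$ likewise at $(\sigma',\omega')$.

For plane waves $f=f(\mk\theta z)$ and $k=k(\mk{\theta'}z)$, with a dot for the derivative of the profile, we have $\Box(fk)=2\mk\theta{\theta'}\dot f\dot k$. For a one-form $\alpha$ that is integrable with its derivatives, integration by parts gives
\[
\int\alpha^\mu(k\,\pa_\mu f-f\,\pa_\mu k)=\mk\theta{\theta'}^{-1}\int d\alpha(\theta,\theta')\,fk .
\]
So the two integrals in \eqref{sym} equal $2^{-n}$ times the averages of $Y_R$ and $Y_R'$ against $gg'$. At the chosen point it follows that
\[
|Y_R|+|Y_R'|\leq C\beta+C\beta^{-\zeta-N}R^{-\varepsilon},
\]
where $N$ depends only on $n$. We take $\beta=R^{-\varepsilon/(\zeta+N+1)}$, and \eqref{planes} follows.

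\emph{Step 3. Inversion.}
Let $(t,x)$ now be the coordinates of any fixed inertial frame. The planes on which $t$ and $e\cdot x$ are constant, $e\in\Sp$, occur in \eqref{planes}. The corresponding $\theta,\theta'$ are proportional to the null vectors $(1,\pm e)$ of that frame. Thus $F^\sharp(\theta,\theta')$ is a non-zero multiple of $e\cdot\mathcal E$, where $\mathcal E_i=F^\sharp_{0i}$.

Let $\mathsf F$ be the Fourier transform in $x$. The Fourier slice theorem and \eqref{planes} give, for $|t|\geq1$,
\[
|\mathsf FU^\sharp(t,\xi)|\leq C|t|^{n-\rho-\eta},\qquad
|\mathsf F(\operatorname{div}\mathcal E)(t,\xi)|\leq C|\xi|\,|t|^{n-\rho-\eta}.
\]
By Lemma \ref{gain}(1), $U^\sharp\in\cO^{\rho+\eta}$ and $\operatorname{div}\mathcal E\in\cO^{\rho+1+\eta}$.

The function $\operatorname{div}\mathcal E$ is the time component of $J_\nu=\pa^\mu F^\sharp_{\mu\nu}$. Using $n+1$ frames with independent time axes, we get $J\in\cO^{\rho+1+\eta}$. Since $F^\sharp$ is closed, $\Box F^\sharp=dJ\in\cO^{\rho+2+\eta}$. We remove the operators $\Box$ by Lemma \ref{gain}(2), and then the time derivatives by Lemma \ref{gain}(3). This gives $F,U\in\cO^{2+\zeta+\eta}$.
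\end{proof}

\subsubsection{The Remote Past and the Remote Future}

\begin{prop}\label{cones}
For $T$ large enough, $F$ and $U$ vanish on $I^-((-T,0))\cup I^+((T,0))$.
\end{prop}

\begin{proof}
Time reversal exchanges $S$ and $S^{-1}$, so it suffices to treat $\Omega=I^-((-T,0))$. Fix $p\in\Omega$, and let $\Pi_\pm$ be the operators of Lemma \ref{split} at $p$.

The cone $I^+(p)$ contains the support of $\chi_T$, and in particular the origin. For $\psi\in\cF$ we therefore have $(\Pi_+\psi)(0)=0$, and so $\|\Pi_+\psi\|_\cZ\leq C|\psi|_*$. The function $W_{1,+}\Pi_+\psi$ also vanishes on $I^+(p)$. Consequently
\[
\mathcal K\psi:=(S^{-1}-I)\Pi_+\psi=E(1-\chi_T)Q_1W_{1,+}\Pi_+\psi .
\]
Lemma \ref{product} gives $|\mathcal K\psi|_*\leq CT^{-\varepsilon}|\psi|_*$, uniformly in $p\in\Omega$. For large $T$, the operator $I+\mathcal K$ is thus invertible on $\cF/\C$.

Given $\phi\in\cF$, choose $\psi$ with $\psi+\mathcal K\psi=\phi$ modulo constants. Then
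\[
\phi=c+\Pi_-\psi+S^{-1}\Pi_+\psi
\]
for a constant $c$. We apply $W_{j,-}$ and use $W_{j,-}S^{-1}=W_{j,+}$, which holds for both $j$ by Lemma \ref{growing}(1):
\[
W_{j,-}\phi=c\,h_j+W_{j,-}\Pi_-\psi+W_{j,+}\Pi_+\psi,\qquad h_j=W_{j,-}1 .
\]
The last two terms are continuous, and they vanish on $I^-(p)$ and $I^+(p)$, respectively. So both vanish at $p$, and
\[
(W_{j,-}\phi)(p)=c\,h_j(p),\qquad j=1,2,
\]
with the same $c$.

By Lemma \ref{growing}(3), for large $T$ the function $g=h_2/h_1$ is smooth and has no zeros on $\Omega$. We have proved that $W_{2,-}\phi=g\,W_{1,-}\phi$ on $\Omega$, for every $\phi\in\cF$. The first order operator $g^{-1}P_2g-P_1$ thus annihilates $W_{1,-}\cF$ on $\Omega$. By Lemma \ref{growing}(2), this space contains smooth functions with any given value and gradient at any given point. Hence, on $\Omega$,
\[
P(A_1,V_1)=g^{-1}P_2\,g=P(A_2+ig^{-1}dg,\,V_2).
\]
Comparing coefficients, we find $A_1=A_2+ig^{-1}dg$ and $V_1=V_2$. Since $g^{-1}dg$ is closed, $F=0$ on $\Omega$.
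\end{proof}

\subsubsection{Proof of Theorem \ref{unique}}

\begin{lemma}\label{axis}
If $f\in\cT$ vanishes on $I^-((-T,0))\cup I^+((T,0))$, then $f=0$.
\end{lemma}

\begin{proof}
For each $\alpha$, the function $t\mapsto\pa_x^\alpha f(t,0)$ has compact support. Its Fourier transform
\[
M_\alpha(\tau)=(2\pi)^{-n}\int_{|\xi|\leq|\tau|}(i\xi)^\alpha\hat f(\tau,\xi)\,d\xi
\]
therefore extends to an entire function. The smooth function $\hat f$ vanishes on an open set whose closure contains the origin, so it vanishes to infinite order there. Hence $M_\alpha$ vanishes to infinite order at $\tau=0$, and $M_\alpha\equiv0$. For each $\tau$, the compactly supported function $\hat f(\tau,\cdot)$ has all its moments equal to zero. It follows that $\hat f=0$.
\end{proof}

The sufficiency in Theorem \ref{unique} is Lemma \ref{waveop}(4). Conversely, suppose that $S_1=S_2$. By Proposition \ref{schwartz} and Corollary \ref{rays}(1), $F\in\cT$. By Proposition \ref{cones} and Lemma \ref{axis}, $F=0$. A closed one-form in $\cS$ is the differential of a function in $\cS$, so after a second change of gauge we have $A_1=A_2$. Now Corollary \ref{rays}(2) gives $U\in\cT$. Proposition \ref{cones} and Lemma \ref{axis} then give $U=0$. \qed

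\subsection{Transparent Potentials at Positive Mass}\label{positive}

In this section $m>0$. We write $\Sigma=\{k:\mk kk=m^2\}$ for the mass shell, and $e_k(z)=e^{-i\mk kz}$.

\subsubsection{Proof of Theorem \ref{transparent}}

Fix a non-zero $f_0\in C_0^\infty((m,2m))$, and fix $\mu$ with $m<\mu<\min\operatorname{supp}f_0$. For $q$ in the closed future cone put $M(q)=\mk qq^{1/2}$, and let $\Gamma_\mu$ be the set where $M(q)\geq\mu$. Recall that $M(q+q')\geq M(q)+M(q')$. If $f$ is a continuous function on $\R$ that vanishes on $(-\infty,\mu]$, we write $f(q)$ for $f(M(q))$ on $\Gamma_\mu$, extended by zero. We look for $V$ in the form
\begin{equation}\label{ansatz}
\hat V(q)=(2\pi)^{1+n}e^{-2q^0}f(q).
\end{equation}

\emph{Step 1. Reduction to an equation in one variable.}
Assume for now that $V\in\cS$. For $k\in\Sigma$ define Schwartz functions by $g_1=Ve_k$ and $g_{j+1}=-VG_-g_j$. The operator $G_-$ is a convolution, and its Fourier multiplier equals $(m^2-\mk rr)^{-1}$ for $r\notin\Sigma$. Hence $\hat g_j$ is supported in $k+\Gamma_{j\mu}$.

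Two distinct points on one sheet of $\Sigma$ differ by a spacelike vector. So, for $k'\in\Sigma$, we have $\hat g_j(k')=0$ unless $k$ is on the lower sheet and $k'$ is on the upper sheet. In that case $M=M(k'-k)\geq2m$, and $\hat g_j(k')$ involves the multiplier only at points
\[
r\in(k+\Gamma_\mu)\cap(k'-\Gamma_\mu).
\]
Such an $r$ is spacelike. Indeed, if $r$ were in the closed future cone, then $M(k')\geq\mu>m$. If it were in the closed past cone, then $M(-k)\geq\mu>m$. Thus all denominators are at least $m^2$, and
\[
\hat g_j(k')=(2\pi)^{1+n}e^{-2(k'-k)^0}\,T_j(f)(M).
\]
Here $T_1(f)=f$, and for $j\geq2$
\begin{equation}\label{Tj}
T_j(f)(M)=\int f(q_1)\cdots f(q_j)\prod_{l=1}^{j-1}\frac{dq_l}{\mk{r_l}{r_l}-m^2},
\end{equation}
with $q_1+\dots+q_j=k'-k$ and $r_l=k+q_1+\dots+q_l$. By Lorentz invariance, \eqref{Tj} depends only on $M$. We may compute it with
\[
k=(-M/2,\kappa,0,\dots,0),\quad k'=(M/2,\kappa,0,\dots,0),\quad\kappa=(M^2/4-m^2)^{1/2}.
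\]
It vanishes for $M\leq j\mu$, and we extend it by zero to $M<2m$.

Suppose that, for some $\alpha\neq0$,
\begin{equation}\label{fixed}
f+\sum_{j\geq2}T_j(f)=\alpha f_0 .
\end{equation}
The sum is locally finite. Since $f_0(M)=0$ for $M\geq2m$, we get $\sum_j\hat g_j=0$ on $\Sigma$, for every $k\in\Sigma$. Each $\phi\in\cH_0$ is a superposition of the $e_k$, and $Eg$ depends only on the restriction of $\hat g$ to $\Sigma$. The series for $W_-$ then gives $EVW_-\phi=0$, that is, $S=I$. Moreover, $f=\alpha f_0$ on $(-\infty,2\mu]$, so $V\neq0$.

\emph{Step 2. Solution of \eqref{fixed}.}
Let $\mathcal B$ be the Banach space of continuous functions that vanish on $(-\infty,\mu]$, with the norm $\sup_{M\geq\mu}|f(M)|/\varpi(M)$, where $\varpi(M)=e^MM^{-n-2}$. Regard $\varpi$ as a function on $\Gamma_\mu$, extended by zero. We claim that $\varpi*\varpi\leq C\varpi$.

On $\Gamma_\mu$ we have $q^0/M(q)\leq1+(q^0-M(q))/\mu$. This implies
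\[
e^{-q^0}\varpi(q)\leq C(1+|q|)^{-n-2}.
\]
The convolution of the right-hand side with itself satisfies the same bound. This proves the claim at $q=(M,0)$, and Lorentz invariance gives it everywhere. Consequently, $T_j$ comes from a $j$-linear map on $\mathcal B$ of norm at most $C^{j-1}$.

We also need to vary $m$, with $\mu$ fixed. Writing $r_l=k+y$, the denominator in \eqref{Tj} is
\[
\mk yy-My^0-2\kappa y^1,\qquad\text{with }|y^1|\leq M\text{ and }M\geq2\mu .
\]
If we replace $m$ by a nearby complex number $m'$, then $\kappa$ changes by $O(|m'-m|/M)$. The denominators keep a modulus of at least $m^2/2$. So $\sum_{j\geq2}T_j(f)$ is holomorphic in $(m',f)$ near $(m,0)\in\C\times\mathcal B$, and it vanishes to second order at $f=0$. By the implicit function theorem, \eqref{fixed} with parameter $m'$ and a small right-hand side $g$ has a solution $\Psi(m',g)\in\mathcal B$ that is holomorphic in $(m',g)$. We take $f=\Psi(m,\alpha f_0)$, with $\alpha\neq0$ small.

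\emph{Step 3. Smoothness.}
For real $\ell$ near one, put $f^\ell(M)=\ell^{n-1}f(\ell M)$, and define $f_0^\ell$ likewise. Both vanish on $(-\infty,\mu]$. A change of variables in \eqref{Tj} shows that $f^\ell$ solves \eqref{fixed} with parameter $m/\ell$ and right-hand side $\alpha f_0^\ell$.

For $j\geq2$, the value $T_j(f)(M)$ involves $f$ only on $[\mu,M-\mu]$. So the equation has at most one continuous solution that vanishes on $(-\infty,\mu]$. Hence $f^\ell=\Psi(m/\ell,\alpha f_0^\ell)$, which is a smooth function of $\ell$ with values in $\mathcal B$. It follows that $f$ is smooth and that $|f^{(l)}(M)|\leq C_le^M$ for every $l$.

On $\Gamma_\mu$, the derivatives of $M(q)$ grow at most polynomially, and $M(q)\leq q^0$ and $|q|\leq\sqrt2\,q^0$. Therefore \eqref{ansatz} defines a Schwartz function. \qed

\subsubsection{Proof of Theorem \ref{real}}

\emph{Step 1. The forward amplitude.}
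Fix $\omega$. By Corollary \ref{rays}(1), $\cX A=0$, so $A(\theta)=D\lambda$ for a real $\lambda\in\cS$. Replacing $A$ by $A-d\lambda$, we may assume that $A(\theta)=0$. Let
\[
k=\big((v^2+m^2)^{1/2},v\omega\big)=v\theta+\Big(\frac{m^2}{2v},0\Big)+O(v^{-3}),\qquad v\to+\infty .
\]
Since $A(k)=O(1/v)$, the function $e_{-k}Qe_k$ is bounded in $\cS$. Thus $r_k=-W_-G_-Qe_k$ is $O(v^{-1/2})$ in $\cY$, and hence in $L^\infty(\R;L^2)$. The function $u_k=e_k+r_k$ solves $Pu_k=0$.

We apply Lemma \ref{identity} to the pair $P_0$, $P$. For $\phi,\phi'\in\cH_0$ it gives
\[
\int(\phi-W_-G_-Q\phi)\,Q^t\phi'=0 .
\]
We let $\phi\to e_k$ and $\phi'\to e_{-k}$, boundedly and locally uniformly with all derivatives. As the coefficients are in $\cS$, we obtain
\begin{equation}\label{forward}
\int u_k\,Q^te_{-k}=0 .
\end{equation}

\emph{Step 2. The electromagnetic field.}
Suppose that $\int V\geq0$. We have
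\[
e_kQ^te_{-k}=-2A(k)+i\pa^\mu A_\mu-A^\mu A_\mu+V .
\]
So the limit of \eqref{forward} is $\int(V-A^\mu A_\mu)=0$. Let $\mathbf A$ be the spatial part of $A$. Since $A$ is real and $A(\theta)=0$,
\[
-A^\mu A_\mu=|\mathbf A|^2-(\omega\cdot\mathbf A)^2\geq0 .
\]
This function must therefore vanish, which means that $A$ is a pointwise multiple of $dt-\omega\cdot dx$. Hence $dA\wedge(dt-\omega\cdot dx)=0$. This conclusion does not depend on the gauge, and it holds for every $\omega$. The forms $dt-\omega\cdot dx$ span a space of dimension $n+1\geq3$, so $dA=0$.

\emph{Step 3. The scalar potential.}
Under either hypothesis of the theorem we now have $dA=0$, and we may take $A=0$. By Corollary \ref{rays}(2), $V\in\cT$. The hyperplane $\mk\theta q=0$ lies in the closure of the spacelike region. So $D$ is a bijection of $\cT$, and we can define $\varphi_1,\varphi_2\in\cT$ by
\[
2iD\varphi_1=-V,\qquad 2iD\varphi_2=-\Box\varphi_1 .
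\]
With $\varphi=\varphi_1/v+\varphi_2/v^2$ we compute
\begin{align*}
P(e_{-k}e^\varphi)&=e_{-k}e^\varphi\big(2ik^\mu\pa_\mu\varphi+\Box\varphi+\pa^\mu\varphi\,\pa_\mu\varphi+V\big)\\
&=v^{-2}e_{-k}\big(im^2\pa_t\varphi_1+\Box\varphi_2+\pa^\mu\varphi_1\pa_\mu\varphi_1+O(1/v)\big),
\end{align*}
where the error is measured in $\cS$. The function $e_{-k}(e^\varphi-1)$ is in $\cS$, and $P^tu_k=Pu_k=0$. By \eqref{forward},
\[
\int u_k\,P(e_{-k}e^\varphi)=\int u_k\,Ve_{-k}=0 .
\]
We multiply by $v^2$ and let $v\to\infty$. Since $\varphi_1$ is purely imaginary, Plancherel's theorem gives
\[
0=\int\pa^\mu\varphi_1\,\pa_\mu\varphi_1=-\frac1{4(2\pi)^{1+n}}\int\frac{\mk qq}{\mk\theta q^2}\,|\hat V(q)|^2\,dq .
\]
The function $\hat V$ vanishes where $\mk qq\leq0$, and the weight is positive elsewhere. Hence $V=0$. \qed

\subsection{Some Technicalities: Scaling and Interpolation Arguments}\label{tec}

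We use the following standard facts; see \cite{bcd} for homogeneous Sobolev spaces. For $|r|<n/2$, the space $\dot H^r(\R^n)$ coincides locally with $H^r$, and multiplication by a function in $C_0^\infty$ is bounded on it. If $\nabla u\in\dot H^{s-1}$, with $s=n/2+\delta$, then $u$ is H\"older continuous of order $\delta$, with seminorm at most $C\|\nabla u\|_{\dot H^{s-1}}$. Finally, multiplication by the characteristic function of a half-line is bounded on $\dot H^r(\R)$ for $|r|<1/2$. This last fact is the boundedness of the Hilbert transform on $L^2(|\tau|^{2r}d\tau)$.

\begin{lemma}\label{product}
If $L$ has decay $\kappa>0$, then
\[
\|B_0^{-1/2}Lu(t)\|_{L^2}\leq C(1+|t|)^{-\kappa}\|u[t]\|,\qquad
\|Lu(t)\|_{\dot H^{s-1}}\leq C(1+|t|)^{-\kappa}\nu_u(t).
\]
The same estimates hold for $(1-\chi_r)L$, uniformly in $r\geq1$, with $(r+|t|)^{-\kappa}$ in place of $(1+|t|)^{-\kappa}$. The constants are bounded by seminorms of the coefficients.
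\end{lemma}

\begin{proof}
For $m>0$ the first estimate is immediate, since the $C^1$ norm controls multiplication on $H^{\pm1/2}$. It remains to treat the homogeneous norms. If the coefficients lie in a bounded subset of $C_0^\infty(\{|z|\leq2\})$, the facts above give
\[
\|Lu(t)\|_{\dot H^{-1/2}}\leq C\|\pa u(t)\|_{\dot H^{-1/2}},\qquad
\|Lu(t)\|_{\dot H^{s-1}}\leq C\big(\|\pa u(t)\|_{\dot H^{s-1}}+|u(t,0)|\big).
\]
In general, write $L=\sum_{l\geq0}L_l$ with a dyadic partition of unity in $z$, and rescale each piece by $2^l$. The bounds for $L_l$ gain the factor $2^{-l\kappa}$, and the term $|u(t,0)|$ gains the further factor $2^{-l\delta}$. Only pieces with $2^l\geq c(1+|t|)$ contribute. For $(1-\chi_r)L$, only pieces with $2^l\geq c(r+|t|)$ contribute. Summing over $l$ proves the lemma.
\end{proof}

\begin{lemma}\label{split}
Let $m=0$. Every $\phi\in\cF$ satisfies $|\phi(z)-\phi(z')|\leq C|z-z'|^\delta|\phi|_*$, and $\cH_0$ is dense in $\cF$. For each $p\in\R^{1+n}$ there are linear operators $\Pi_\pm$ on $\cF$ such that
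\[
\phi=\phi(p)+\Pi_-\phi+\Pi_+\phi,\qquad \Pi_\pm\phi=0\text{ on }I^\pm(p),\qquad |\Pi_\pm\phi|_*\leq C|\phi|_*,
\]
with $C$ independent of $p$.
\end{lemma}

\begin{proof}
The seminorm is translation invariant, so we take $p=0$. For $g\in L^2(\Sp;\dot H^{\delta-1/2}(\R))$ define
\[
\Phi g(z)=\int_{\Sp}\int_0^{\mk\theta z}g(\sigma,\omega)\,d\sigma\,d\omega .
\]
The characteristic function of an interval of length $l$ has norm $Cl^\delta$ in $\dot H^{1/2-\delta}(\R)$. So the inner integral is defined by duality, and $\Phi g$ has H\"older seminorm at most $C\|g\|$.

Suppose that $g=\int_\R\gamma(\tau,\omega)e^{-i\tau\sigma}d\tau$, with $\gamma$ smooth and compactly supported in $\tau\neq0$. Then $\Phi g=\phi-\phi(0)$, where
\[
\phi(z)=\int_{\Sp}\int_\R i\tau^{-1}\gamma(\tau,\omega)\,e^{-i\tau t+i\tau\omega\cdot x}\,d\tau\,d\omega .
\]
We use the polar coordinates $\xi=\tau\omega$, separately for $\tau>0$ and $\tau<0$. They show that these $\phi$ are exactly the elements of $\cH_0$, and that
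\[
|\phi|_*^2=C\int_{\Sp}\int_\R|\tau|^{2\delta-1}|\gamma|^2\,d\tau\,d\omega .
\]
Since $\cH_0$ is dense for the seminorm $|\cdot|_*$, the map $\Phi$ is a multiple of an isometry onto $\{\phi\in\cF:\phi(0)=0\}$. This proves the H\"older estimate.

If $\phi\in\cH_0$ and $\phi(0)=1$, then $|\phi(\cdot/R)|_*=R^{-\delta}|\phi|_*\to0$ as $R\to\infty$. So the constants lie in the closure of $\cH_0$, and $\cH_0$ is dense in $\cF$.

Finally, for $\phi=\phi(0)+\Phi g$ we define
\[
\Pi_+\phi=\Phi(\mathbf 1_{\sigma<0}\,g),\qquad\Pi_-\phi=\Phi(\mathbf 1_{\sigma>0}\,g).
\]
These operators are bounded because $|\delta-1/2|<1/2$. On $I^\pm(0)$ we have $\pm\mk\theta z>0$ for every $\omega$, so $\Pi_\pm\phi$ vanishes there.
\end{proof}

\begin{lemma}\label{gain}
Let $f\in\cO^\rho$ and $0<\eta\leq1$, and let $\mathsf F$ be the Fourier transform in $x$. Each of the following conditions implies that $f\in\cO^{\rho+\eta'}$, with $\eta'=\eta/(4\rho+8)$.
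\begin{enumerate}
\item $\rho>n$, and $|\mathsf Ff(t,\xi)|\leq C|t|^{n-\rho-\eta}(1+|t\xi|)$ for $|t|\geq1$.
\item $\rho>n$ and $\Box f\in\cO^{\rho+2+\eta}$.
\item $\pa_tf\in\cO^{\rho+1+\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Integration by parts gives $|\mathsf Ff|\leq C_N|t|^{n-\rho}(1+|t\xi|)^{-N}$ for every $N$. We take the geometric mean with the hypothesis and integrate in $\xi$. This gives $|f(t,x)|\leq C|t|^{-\rho-\eta/2}$ for $|t|\geq1$.

Let $|z|=R$ be large and let $1/R\leq\beta\leq1$. Moving $z$ by at most $\beta R$ in the direction of increasing $|t|$, we reach a point with $|t|\geq\beta R$. Hence
\[
|f(z)|\leq C\beta R^{-\rho}+C(\beta R)^{-\rho-\eta/2}.
\]
With $\beta=R^{-2\eta'}$ this is $O(R^{-\rho-2\eta'})$. The functions $R^\rho f(R\,\cdot)$ are bounded in $C^\infty$ on a fixed annulus, and they are $O(R^{-2\eta'})$ there. The interpolation inequality $\|g\|_{C^l}\leq C\|g\|_{C^0}^{1/2}\|g\|_{C^{2l}}^{1/2}$ gives the bounds for the derivatives.

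(2) For $t\geq1$, Duhamel's formula from $t=+\infty$ gives
\[
|\mathsf Ff(t,\xi)|\leq\int_t^\infty(t'-t)\,\|\Box f(t')\|_{L^1}\,dt'\leq Ct^{n-\rho-\eta}.
\]
The boundary terms vanish because $\rho>n$. Negative times are treated in the same way, and (1) applies.

(3) Integrate $\pa_t\pa^\alpha f$ from $+\infty$ if $t\geq0$, and from $-\infty$ if $t<0$.
\end{proof}

\end{document}
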